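\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the BPBp for operators into $C(L)$]
{A Short Proof of the Bishop--Phelps--Bollob\'as Property for
Extremally Disconnected Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam, Dey, Liu, and Monika proved that if $L$ is an extremally
disconnected compact Hausdorff space and $X$ is any real or complex Banach
space, then $(X,C(L))$ has the Bishop--Phelps--Bollob\'as property with the
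sharp function $\eta(\eps)=\eps^2/2$. We derive their theorem from one
application of Ekeland's variational principle, to $\|x\|-\|Tx\|$, and one
norm-preserving extension.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps~\cite{BP} proved that every continuous linear functional
on a Banach space is a norm limit of norm-attaining ones. In the refinement
of Bollob\'as~\cite{Bol}, the new functional attains its norm close to a
given point where the old one nearly does. The sharp constants are in
\cite[Corollary~2.4(a)]{CKMMR}. Density can fail for operators, as
Lindenstrauss~\cite{Lin} showed, and the pairs of spaces for which the
refinement survives were singled out by Acosta, Aron, Garc\'ia, and
Maestre~\cite{AAGM}.

\begin{definition}
A pair $(X,Y)$ of Banach spaces has the
\emph{Bishop--Phelps--Bollob\'as property} (BPBp) with function
$\eta\colon(0,1)\to(0,\infty)$ if the following holds for each
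$\eps\in(0,1)$. Given an operator $T\colon X\to Y$ and $x_0\in X$ with
$\|T\|=\|x_0\|=1$ and $\|Tx_0\|>1-\eta(\eps)$, one can find an operator
$S\colon X\to Y$ and $u_0\in X$ with
\begin{equation}\label{eq:bpb}
\|S\|=\|Su_0\|=\|u_0\|=1,\qquad \|u_0-x_0\|<\eps,\qquad \|S-T\|<\eps.
\end{equation}
\end{definition}

For a general range $C(K)$ some restriction is needed, since
Schachermayer~\cite{Sch} found an operator from $L_1[0,1]$ to $C[0,1]$ that
is not a limit of norm-attaining operators. One can restrict the domain:
the BPBp holds if it is also a space of continuous functions on a compact
space, by \cite{ABC} for real scalars and \cite{DR} for complex scalars.
One can instead restrict to Asplund operators \cite{ACK,CGK}. Amrutam, Dey,
Liu, and Monika restricted only the compact space and obtained the following
result.

\begin{maintheorem}[{\cite[Theorem~1]{ADLM}}]\label{thm:main}
Let $X$ be a Banach space over $\F\in\{\mathbb R,\mathbb C\}$ and $L$ a
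nonempty extremally disconnected compact Hausdorff space. Suppose that
$0<\eps<1$, that $T\colon X\to C(L,\F)$ is an operator with $\|T\|\leq1$,
and that $x_0$ is a unit vector with $\|Tx_0\|>1-\eps^2/2$. Then
\eqref{eq:bpb} holds for some operator $S\colon X\to C(L,\F)$ and some
$u_0\in X$.

Thus $(X,C(L,\F))$ has the BPBp with $\eta(\eps)=\eps^2/2$. Whatever $L$,
$\F$, and $\eps$ are, no larger value of $\eta(\eps)$ works for all $X$.
\end{maintheorem}

The proof in \cite{ADLM}, the only earlier one we know, finds $u_0$ by
applying the sharp scalar theorem at a single point of $L$. That point comes
from a separable reduction, which makes countably many distance functions
continuous there. The function $Su_0$ is then glued together from a sequence
of continuous selections given by Gleason's theorem, and $S$ is obtained
from the injectivity of $C(L)$.

We keep only the last step. Ekeland's principle, applied to
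$\|x\|-\|Tx\|$, produces a vector $u_0$ for which one can simply prescribe
\[
Su_0=\frac{Tu_0}{\|Tu_0\|},
\]
because Ekeland's inequality yields exactly the estimate that the extension
step requires. The topology of $L$ enters only through injectivity, and the
scalar theorem is not used.

Following a variational principle by the Hahn--Banach theorem is the
classical route to the theorems of Bishop--Phelps and
Br{\o}ndsted--Rockafellar \cite{BR}; see \cite[Section~3]{Phe}. The device
of extending an operator on a weighted product $X\times X$, used in
Lemma~\ref{lem:extension}, is taken from \cite[Lemma~2]{ADLM}, and the
example in Remark~\ref{rem:sharp} is from \cite{CKMMR,ADLM}. Both are proved
in full below. Our contribution is the variational choice of $u_0$ together
with the formula for $Su_0$.

\section{Notation and Preliminaries}

The scalar field $\F$ is fixed, and $\LL(X,Y)$ stands for the bounded linear
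operators from $X$ to $Y$. The letter $L$ denotes a nonempty compact
Hausdorff space that is extremally disconnected, meaning that open sets have
open closures. The space $C(L)=C(L,\F)$ carries the supremum norm. We rely
on two classical facts.

\medskip
\noindent\textbf{Ekeland's principle} \cite[Theorem~1.1]{Eke}.
\emph{Let $X$ be a Banach space, let $\varphi\colon X\to[0,\infty)$ be
continuous, and let $\delta,r>0$. If $\varphi(x_0)\leq\delta r$, then there
is $u\in X$ with $\|u-x_0\|\leq r$ such that
$\varphi(u)\leq\varphi(x)+\delta\|x-u\|$ for all $x\in X$.}

\medskip
\noindent\textbf{Injectivity of $C(L)$} (Goodner~\cite{Goo} and
Nachbin~\cite{Nac} for $\mathbb R$, Hasumi~\cite{Has} for $\mathbb C$).
\emph{If $E$ is a closed subspace of a Banach space $Z$, then every operator
in $\LL(E,C(L))$ extends to an operator in $\LL(Z,C(L))$ of the same norm.}

\medskip
The second fact allows us to change the value of an operator at one vector.

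\begin{lemma}\label{lem:extension}
Let $T\in\LL(X,C(L))$ with $\|T\|\leq1$, and let $u\in X\setminus\{0\}$,
$w\in C(L)$, and $\delta>0$ satisfy
\begin{equation}\label{eq:condition}
\|Tx+w\|\leq\|x\|+\delta\|x-u\|\qquad(x\in X).
\end{equation}
Then some $S\in\LL(X,C(L))$ has $\|S\|\leq1$, $\|S-T\|\leq\delta$, and
$Su=Tu+w$.
\end{lemma}

\begin{proof}
Give $Z=X\times X$ the norm $\|(x,z)\|=\|x\|+\delta\|z\|$. On the closed
subspace $E=\{(x,z):x-z\in\F u\}$ define a linear map by
\[
F(x,x-\alpha u)=Tx+\alpha w\qquad(x\in X,\ \alpha\in\F).
\]
We have $\|Tx+\alpha w\|\leq\|x\|+\delta\|x-\alpha u\|$. For $\alpha=0$ this
follows from $\|T\|\leq1$, and for $\alpha\neq0$ it is \eqref{eq:condition}
at $x/\alpha$, multiplied by $|\alpha|$. So $\|F\|\leq1$, and $F$ has an
extension $G\in\LL(Z,C(L))$ with $\|G\|\leq1$.

Set $Sx=G(x,0)$. Then $\|S\|\leq1$, and $Su=F(u,0)=Tu+w$. Finally,
$Tx-Sx=G(x,x)-G(x,0)=G(0,x)$ has norm at most $\delta\|x\|$.
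\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\varphi(x)=\|x\|-\|Tx\|$ is continuous and nonnegative on $X$,
and $\varphi(x_0)<\eps^2/2$. Pick $\delta\in(0,\eps)$ with
$\varphi(x_0)\leq\delta^2/2$. Ekeland's principle with $r=\delta/2$ gives
$u\in X$ such that $\|u-x_0\|\leq\delta/2$ and
\begin{equation}\label{eq:ekeland}
\varphi(u)\leq\varphi(x)+\delta\|x-u\|\qquad(x\in X).
\end{equation}
Since $\|Tu\|\geq\|Tx_0\|-\delta/2\geq1-\delta^2/2-\delta/2>0$, we may define
\[
u_0=\frac{u}{\|u\|},\qquad w=\varphi(u)\,\frac{Tu}{\|Tu\|}.
\]
Then
$\|u_0-x_0\|\leq\bigl|1-\|u\|\bigr|+\|u-x_0\|\leq2\|u-x_0\|\leq\delta<\eps$.
Moreover $\|w\|=\varphi(u)$, so \eqref{eq:ekeland} gives, for all $x\in X$,
\[
\|Tx+w\|\leq\|Tx\|+\varphi(u)
\leq\|Tx\|+\varphi(x)+\delta\|x-u\|=\|x\|+\delta\|x-u\|.
\]
By Lemma~\ref{lem:extension} there is an operator $S$ with $\|S\|\leq1$,
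$\|S-T\|\leq\delta<\eps$, and
\[
Su=Tu+w=\|u\|\,\frac{Tu}{\|Tu\|}.
\]
Hence $\|Su_0\|=1=\|S\|$, and \eqref{eq:bpb} holds. The optimality assertion
is proved in Remark~\ref{rem:sharp}.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
We use the example of \cite[Example~2.5]{CKMMR}, as adapted in
\cite[Remark~1]{ADLM}. Let $X=\F^2$ with the maximum norm, let
$x_0=(1-\eps,1)$, and let $T(z_1,z_2)$ be the constant function
$\frac{\eps}{2}z_1+(1-\frac{\eps}{2})z_2$ on $L$. Here $\|T\|=\|x_0\|=1$ and
$\|Tx_0\|=1-\eps^2/2$, so it is enough to show that \eqref{eq:bpb} has no
solution.

Assume that $S$ and $u_0=(u_1,u_2)$ solve it. From $\|u_0-x_0\|<\eps$ we get
$|u_1|<1$. At a point $s\in L$ where $|(Su_0)(s)|=1$, write
$(Sz)(s)=az_1+bz_2$. Then $|a|+|b|\leq1\leq|a||u_1|+|b|$, whence $a=0$ and
$|b|=1$. The unit vector $z=(-1,1)$ now has $|(Sz)(s)|=1$ and
$(Tz)(s)=1-\eps$. This gives $\|S-T\|\geq\eps$, a contradiction.
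\end{remark}

\begin{remark}
If $X$ is separable, so is the space $Z$ in Lemma~\ref{lem:extension}, and
norm-preserving extensions are needed only within separable spaces. A range
that admits these is called $1$-separably injective. The same proof
therefore gives the BPBp with $\eta(\eps)=\eps^2/2$ for every separable
domain and every such range. By \cite[Proposition~4.2]{ACCGM}, this covers
the real space $C(K)$ for every compact $F$-space $K$, and in particular
real $\ell_\infty/c_0$.
\end{remark}

\end{document}
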